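\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\head}{\mathsf{head}}
\newcommand{\tail}{\mathsf{tail}}
\newcommand{\type}{\mathsf{type}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Var}{Var}

\title{Polynomial Threshold Functions and Noisy Random Lifts:\\ A Short Proof of Hardness by One Switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

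\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Xifan Yu: symmetric polynomial threshold functions of degree $c\log n$ cannot strongly distinguish a noisy random lift of a $d$-regular Ramanujan graph from a random $d$-regular graph. We also reprove its main ingredient, the Poisson approximation of cycle counts up to logarithmic lengths. Our argument uses a symmetry of the lift that survives the noise, so it never has to track which edges were deleted or rematched. It covers the bipartite case at the same time, and gives the constant $c=1/(4\log(d-1))$ for every base graph.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider the problem of deciding whether a $d$-regular graph was drawn uniformly at random, or was obtained by randomly lifting a fixed base graph $H$ and then rewiring a small fraction of the edges. Kunisky and Yu \cite{KY} conjectured that no polynomial-time algorithm decides this with vanishing error when $H$ is Ramanujan. Yu \cite{Yu} recently proved the corresponding statement for symmetric polynomial threshold functions (PTFs) of logarithmic degree. This paper gives a simpler proof of that result.

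\subsection{Our Contribution}

We reprove the following two theorems at full strength. Section~\ref{sec:results} has the precise statements.

\begin{theorem}[PTF Hardness \cite{Yu}; Informal]
If $H$ is Ramanujan or bipartite Ramanujan, and the noise rate is a positive constant, then symmetric PTFs of degree $c\log n$ fail to strongly detect a noisy random lift of $H$.
\end{theorem}

\begin{theorem}[Cycle Distribution \cite{Yu}; Informal]
For every base graph and every amount of noise, the numbers of cycles of lengths up to $c\log n$ in a noisy random lift are close in total variation to independent Poisson variables.
\end{theorem}

Most of the work in \cite{Yu}, the only earlier proof we know of, goes into the second theorem. There each potential cycle carries a record of its retained, deleted and rematched edges. The proof enumerates these records and their overlapping pairs, and analyzes a three-stage coupling built from four kinds of switching. The means, and the absence of small subgraphs with two cycles, need further calculations.

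We work with the final graph alone. Its law is unchanged when we permute the half-edges lying over one directed edge of $H$. Thus $t$ transpositions can create a cycle of length $t$ without changing the probability of the graph, and the ways to attempt this are counted by the trace of a power of a matrix of constant size. The resulting identity gives the first moment bound, the Poisson approximation and the separation of short cycles. We do not estimate the probability of any particular subgraph, and we do not enumerate overlapping cycles.

The two complementary results of \cite{Yu}, on non-Ramanujan base graphs and on statistical distinguishability, are not revisited here.

\subsection{Related Works}

\paragraph{Low-Degree Polynomials and Polynomial Threshold Functions}
Wein \cite{Wein} surveys low-degree lower bounds, and Diakonikolas, Kane, Liu and Pittas \cite{DKLP} proved testing lower bounds against PTFs. We keep the outline of \cite{Yu}: remove leaves to reduce a symmetric polynomial to cycle counts, and then compare two products of Poisson laws through the non-backtracking spectrum. Section~\ref{sec:ptf} is a condensed version of those steps. For the comparison we use the second moment calculation familiar from small subgraph conditioning \cite{Janson}.

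\paragraph{Cycle Distributions in Random Regular Graphs and Random Lifts}
Poisson limits for bounded lengths were found in \cite{Bollobas,Wormald} for random regular graphs, and in \cite{GJR,FR} for random lifts. For growing lengths, McKay, Wormald and Wysocka \cite{MWW} treated random regular graphs by switchings, and Johnson \cite{Johnson} combined their switchings with Stein's method. In that model both papers reach longer cycles than we do. The permutation model is treated in \cite{DJPP}.

As an operation on graphs, our switching is the one in \cite{MWW}. Controlling it by distance conditions and passing the result to Stein's method follow \cite{MWW,Johnson}. What we add is the observation that a type-preserving version of the switching is an exact symmetry of the noisy lift, together with the counting that this permits.

\subsection{Open Questions}

The question in \cite{Yu} of reaching degree $\omega(\log n)$ is untouched by our argument, which also needs short cycles to be far apart. We also do not know how to remove the symmetry assumption on the PTF.

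\section{Preliminaries}

Fix $d\ge3$ and a connected $d$-regular base graph $H$. Constants in $O(\cdot)$ depend only on $H$, and $n$ is always sufficiently large. We write $\NN=\{0,1,\dots\}$ and $\sL(X)$ for the law of $X$.

Graphs may have loops and parallel edges. A loop is a cycle of length $1$, and two parallel edges form a cycle of length $2$. Let $Z_t(G)$ be the number of cycles of length $t$ in $G$. Thus $G$ is simple exactly when $Z_1=Z_2=0$.

\subsection{Pairings and Noisy Random Lift}

We treat two cases together. In the \emph{ordinary case}, $H$ has $k$ vertices and may have half-loops, each contributing $1$ to the degree. In the \emph{bipartite case}, $H$ has two sides of $k$ vertices each.

Let $A$ be the set of directed edges of $H$, which we call \emph{types}, and let $q=|A|$. Let $\iota:A\to A$ reverse directions. A half-loop gives a single type, fixed by $\iota$. The adjacency matrix $M$ of $H$ has $M(u,v)$ equal to the number of types with tail $u$ and head $v$. In the ordinary case, any two types (equal or not) are called \emph{compatible}. In the bipartite case, two types are compatible if their tails lie on opposite sides. In either case each type is compatible with $kd$ types.

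Let $n=km$, with $m$ even in the ordinary case. A \emph{stub} is an element $(a,j)$ of $A\times[m]$. It has type $a$ and sits at the vertex $(\tail(a),j)$. A \emph{pairing} $G$ is a perfect matching of the stubs, and $G(x)$ denotes the partner of $x$. We regard $G$ as a $d$-regular graph on $V(H)\times[m]$ with $N=qm/2$ edges. It has $n$ vertices in the ordinary case and $2n$ in the bipartite case.

\begin{definition}[Noisy Random Lift]
Let $0\le r\le N$. Choose $G_0$ uniformly among the pairings in which each stub of type $a$ has a partner of type $\iota a$, for all $a$. Delete $r$ uniformly chosen edges. Match the $2r$ freed stubs uniformly at random, subject to partners having compatible types. The result $G$ is the \emph{$r$-noisy random lift} of $H$, and $\theta=r/N$ is its \emph{noise rate}.
\end{definition}

These are the two models of \cite{Yu}. For $r=N$ we get the configuration model or the bipartite configuration model, whose law we call $\sQ$. For fixed $\delta\in(0,1]$, let $\sP$ be the law with $r=\lceil\delta N\rceil$. Conditioning on simplicity gives $\sQ^S$ and $\sP^S$. A test sees the graph after a uniformly random relabelling of its vertices. This has no effect on cycle counts or on symmetric tests.

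\subsection{Hypothesis Testing and Polynomial Threshold Functions}

\begin{definition}[Strong Detection]
A sequence of $\{0,1\}$-valued tests $\psi$ achieves \emph{strong detection} between $\sQ^S$ and $\sP^S$ if $\sQ^S(\psi=1)+\sP^S(\psi=0)\to0$. The same definition applies to other pairs of laws.
\end{definition}

\begin{definition}[Symmetric PTF]
A \emph{symmetric PTF} of degree at most $D$ is a test $\psi=\One\{f\ge0\}$, where $f$ is a real polynomial of degree at most $D$ in the entries of the adjacency matrix that is invariant under relabelling the vertices.
\end{definition}

\section{Main Results}\label{sec:results}

For the rest of the paper, set
\[
D=\left\lfloor\tfrac14\log_{d-1}n\right\rfloor,\qquad Z=(Z_1,\dots,Z_D),
\]
so that $(d-1)^D\le n^{1/4}$. A cycle is \emph{short} if its length is at most $D$. A graph is \emph{separated} if any two distinct short cycles are at distance greater than $D$. Every statement below covers both the ordinary and the bipartite case.

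\subsection{PTF Hardness for Ramanujan Base Graphs}

\begin{definition}[Ramanujan Graph]
The \emph{trivial} eigenvalues of $M$ are $d$ and, in the bipartite case, $-d$. We call $H$ \emph{Ramanujan} if all other eigenvalues have absolute value at most $2\sqrt{d-1}$.
\end{definition}

\begin{theorem}[PTF Hardness]\label{thm:ptf}
Let $H$ be Ramanujan and fix $\delta\in(0,1]$. For every sequence of symmetric PTFs $\psi$ of degree at most $D$,
\[
\sQ^S(\psi=1)\to0\quad\Longrightarrow\quad\sP^S(\psi=1)\to0.
\]
In particular, no such sequence achieves strong detection between $\sQ^S$ and $\sP^S$.
\end{theorem}

\begin{corollary}\label{cor:ptf}
Under the same hypotheses, no symmetric PTF of degree at most $D$ achieves strong detection between $\sQ$ and $\sP$. Also, no polynomial $f$ of degree at most $D$ strongly separates $\sQ^S$ and $\sP^S$, in the sense that both standard deviations of $f$ are $o(|\EE_{\sP^S}f-\EE_{\sQ^S}f|)$ with this difference nonzero.
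\end{corollary}

\subsection{Distribution of Short Cycle Counts}

The \emph{non-backtracking matrix} of $H$ is $B(a,b)=\One\{\tail(b)=\head(a),\ b\ne\iota a\}$, for $a,b\in A$. Define
\[
\lambda_t=\frac1{2t}\cdot\begin{cases}(d-1)^t&\text{(ordinary)},\\(d-1)^t+(1-d)^t&\text{(bipartite)},\end{cases}
\qquad
\mu_t=\lambda_t+(1-\theta)^t\left(\frac{\tr(B^t)}{2t}-\lambda_t\right).
\]

\begin{theorem}[Short Cycles in Noisy Random Lift]\label{thm:cycles}
For any base graph $H$, uniformly over $0\le r\le N$, the $r$-noisy random lift $G$ satisfies
\[
d_{\TV}\Big(\sL(Z),\ \bigotimes_{t=1}^D\Pois(\mu_t)\Big)+\Pr(G\text{ is not separated})=O(n^{-1/4}\log n).
\]
\end{theorem}

Under $\sQ$ we have $\theta=1$, so the Poisson means are the $\lambda_t$.

\subsection{Proof Overview}

Section~\ref{sec:tools} proves the only two probabilistic facts we need about the model. Its law is invariant under permuting stubs of the same type, and the number of edges between any two types is concentrated. Section~\ref{sec:ptf} deduces Theorem~\ref{thm:ptf} from Theorem~\ref{thm:cycles}, using that a symmetric PTF on separated simple graphs is a function of $Z$. Section~\ref{sec:cycles} proves Theorem~\ref{thm:cycles}. There a switching gives
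\[
\EE[Z_tf(Z)]\approx\mu_t\,\EE f(Z+e_t)
\]
for all bounded $f$, where $e_t$ is the $t$-th unit vector. This relation forces $Z$ to be nearly Poisson.

\section{Tools for Noisy Random Lift Model}\label{sec:tools}

Define three symmetric matrices indexed by $A$:
\begin{gather*}
R(a,b)=\One\{b=\iota a\},\qquad U(a,b)=\tfrac1{kd}\One\{a,b\text{ compatible}\},\\
J(a,b)=\One\{a\ne b,\ \tail(a)=\tail(b)\}.
\end{gather*}
Then $B=RJ$, the matrices $R$ and $U$ are stochastic, and $J$ has row sums $d-1$. The \emph{profile} of a pairing $G$ is the symmetric stochastic matrix
\[
T_G(a,b)=\tfrac1m\,\#\{x:\type(x)=a,\ \type(G(x))=b\}.
\]
Put $T=(1-\theta)R+\theta U$, and let $\|\cdot\|$ denote the largest absolute row sum of a matrix.

\begin{lemma}\label{lem:model}
Let $G$ be the $r$-noisy random lift.
\begin{enumerate}
\item[(a)] The law of $G$ is invariant under every permutation of the stubs that preserves types.
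\item[(b)] $\EE\|T_G-T\|=O(n^{-1/2})$, uniformly in $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because the definition of $G$ refers to the types of the stubs and never to the vertices at which they sit.

For (b), condition on $G_0$ and fix a stub $x$ of type $a$. Its edge is retained with probability $1-\theta$. The probability that this edge is deleted and then formed again is at most $\theta/r=1/N$, or zero if $r=0$. In the remaining case, by symmetry, the new partner is uniform among the stubs of compatible type outside the original edge of $x$. There are $m-O(1)$ of these of each compatible type. Hence
\[
\EE[T_G(a,b)\mid G_0]=T(a,b)+O(1/n).
\]

We bound the variance by the usual martingale for permutations \cite{Maurey}. Orient the edges of $G_0$, from the first side to the second in the bipartite case. Generate the noise from two independent uniform permutations. The first orders the $N$ edges, of which the first $r$ are deleted. The second, a permutation of $[2r]$ (of $[r]$ in the bipartite case), specifies which positions in the list of freed stubs are matched. Composing either permutation with a transposition replaces at most four edges of $G$, and so changes $mT_G(a,b)$ by at most $8$.

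Reveal the $O(n)$ entries of the permutations one at a time. For any two values of the next entry, a transposition gives a bijection between their completions. So the Doob martingale of $mT_G(a,b)$ has increments bounded by $8$. The increments are orthogonal, whence $\Var(T_G(a,b)\mid G_0)=O(1/n)$. Summing over the $q^2$ entries proves (b).
\end{proof}

Let $W\subseteq\mathbb C^A$ be spanned by the constant vector and, in the bipartite case, the vector equal to $\pm1$ according to the side of the tail. The real symmetric matrices $R,U,J$ preserve $W$, and hence also $W^\perp$. Write $B_\perp$ for the restriction of $B$ to $W^\perp$.

\begin{lemma}\label{lem:means}
For every $t\ge1$, we have $\ 2t\mu_t=2t\lambda_t+(1-\theta)^t\tr(B_\perp^t)=\tr((TJ)^t)$.
\end{lemma}

\begin{proof}
On $W$ we have $U=R$, so $TJ=B$ there. Its eigenvalues on $W$ are $d-1$ and, in the bipartite case, $1-d$. They contribute $2t\lambda_t$ to both $\tr(B^t)$ and $\tr((TJ)^t)$. On $W^\perp$ we have $U=0$, so $TJ=(1-\theta)B_\perp$ there.
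\end{proof}

In particular, $0\le\mu_t\le q(d-1)^t$. In the bipartite case $TJ$ exchanges the two sides, so $\mu_t=\lambda_t=0$ for odd $t$.

\section{Proof of PTF Hardness}\label{sec:ptf}

\subsection{Polynomials on Separated Regular Graphs}

The following is the leaf-removal argument of \cite{Yu}, arranged as a single induction.

\begin{lemma}\label{lem:poly}
Let $f$ be a polynomial of degree at most $D$ that is invariant under relabelling the vertices. On separated simple $d$-regular graphs $G$ with a given vertex set, $f(G)$ is determined by $Z(G)$.
\end{lemma}

\begin{proof}
Let $\inj(F)$ count the injective maps $V(F)\to V(G)$ that send edges to edges. Averaging each monomial over relabellings writes $f(G)$ as a fixed linear combination of the numbers $\inj(F)$, with $F$ simple and $|E(F)|\le D$. We show that $Z(G)$ determines each of them, by induction on $|V(F)|$. The graph with no vertices has $\inj(F)=1$.

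If $F$ has an isolated vertex $x$, then $\inj(F)=(|V(G)|-|V(F)|+1)\inj(F-x)$. If $F$ has a leaf $x$ with neighbor $y$, then $x$ can be sent to any unused neighbor of the image of $y$. Therefore
\[
\inj(F)=d\,\inj(F-x)-\sum_{z\in V(F)\setminus\{x,y\}}\inj(F-x+yz),
\]
where adding an edge that is already present does nothing. In both cases the induction hypothesis applies.

Now suppose $F$ has minimum degree at least $2$. If some component is not a cycle, it contains two short cycles within distance $D$, so $\inj(F)=0$. Otherwise $F$ is a disjoint union of cycles, say $j_t$ of length $t$. The short cycles of $G$ are vertex-disjoint, so
\[
\inj(F)=\prod_{t}(2t)^{j_t}\,j_t!\binom{Z_t}{j_t}.\qedhere
\]
\end{proof}

\subsection{Auxiliary Results}

The next lemma is a standard consequence of the Ihara--Bass formula \cite{Bass}. We include the usual direct proof, which allows half-loops.

\begin{lemma}\label{lem:spectrum}
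If $H$ is Ramanujan, every eigenvalue $\xi$ of $B_\perp$ satisfies $|\xi|\le\sqrt{d-1}$.
\end{lemma}

\begin{proof}
We may assume $\xi\notin\{0,1,-1\}$. Let $Bg=\xi g$ with $0\ne g\in W^\perp$, and set $\varphi(v)=\sum_{\tail(a)=v}g(a)$. Then $\xi g(a)=\varphi(\head(a))-g(\iota a)$. Combining this with the same equation for $\iota a$ gives
\[
(\xi^2-1)g(a)=\xi\varphi(\head(a))-\varphi(\tail(a)).
\]
So $\varphi\ne0$. Summing over the types with a given tail yields $M\varphi=\rho\varphi$, where $\xi^2-\rho\xi+d-1=0$. Since $g\in W^\perp$ and $H$ is connected, $\varphi$ is orthogonal to the trivial eigenspaces of $M$. Hence $\rho$ is real and $\rho^2\le4(d-1)$. The two roots of the quadratic are then complex conjugates with product $d-1$.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $H$ be Ramanujan and $\theta\ge\delta>0$. Let $X\sim\bigotimes_{t\le D}\Pois(\lambda_t)$ and $X'\sim\bigotimes_{t\le D}\Pois(\mu_t)$. Then for every $S\subseteq\NN^D$,
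\[
\Pr(X'\in S)^2\le\delta^{-q^2/2}\Pr(X\in S).
\]
\end{lemma}

\begin{proof}
Discard the coordinates with $\lambda_t=0$, where both vectors vanish. For the others, $\lambda_t\ge(d-1)^t/(2t)$. Lemmas~\ref{lem:means} and~\ref{lem:spectrum} give $|\mu_t-\lambda_t|\le q(1-\delta)^t(d-1)^{t/2}/(2t)$. So under the law of $X$, the likelihood ratio of $X'$ to $X$ has second moment
\[
\exp\Big(\sum_t\frac{(\mu_t-\lambda_t)^2}{\lambda_t}\Big)\le\exp\Big(\frac{q^2}2\sum_{t\ge1}\frac{(1-\delta)^{2t}}t\Big)\le\delta^{-q^2/2}.
\]
The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ptf}}

Let $E$ be the event that $G$ is simple and $\psi(G)=1$. By Lemma~\ref{lem:poly}, and because $Z_1,Z_2$ determine simplicity, there is a set $S\subseteq\NN^D$ such that a separated $G$ lies in $E$ if and only if $Z(G)\in S$. Apply Theorem~\ref{thm:cycles} with $r=N$ and with $r=\lceil\delta N\rceil$. In the notation of Lemma~\ref{lem:compare}, it gives
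\[
\sQ(E)=\Pr(X\in S)+o(1),\qquad\sP(E)=\Pr(X'\in S)+o(1).
\]
Suppose $\sQ^S(\psi=1)\to0$. Then $\sQ(E)\to0$, and so $\sP(E)\to0$ by Lemma~\ref{lem:compare}. By Theorem~\ref{thm:cycles} again, at any noise rate the probability of simplicity is $e^{-\mu_1-\mu_2}+o(1)$, which is bounded away from zero. Thus $\sP^S(\psi=1)\to0$.\qed

\subsection{Proof of the Corollary}

Both deductions are as in \cite{Yu}. Conditioning on simplicity multiplies error probabilities by $O(1)$, so strong detection between $\sQ$ and $\sP$ would imply it between $\sQ^S$ and $\sP^S$. Next, suppose $f$ strongly separates $\sQ^S$ and $\sP^S$. Averaging $f$ over relabellings preserves both means and, by convexity, increases neither variance. By Chebyshev's inequality, comparing this average with the midpoint of the two means achieves strong detection. This contradicts Theorem~\ref{thm:ptf}.\qed

\section{Proof of Distribution of Short Cycle Counts}\label{sec:cycles}

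We use the Chen--Stein method \cite{Chen,BHJ} one coordinate at a time, as in \cite{AGG} and \cite[Proposition 10]{CDM}. The form we need is standard, and we prove it for completeness.

\begin{lemma}\label{lem:stein}
Let $Z$ be a bounded random vector in $\NN^D$, and let $\mu_1,\dots,\mu_D\ge0$. Suppose that
\[
\big|\EE[Z_tf(Z)]-\mu_t\,\EE f(Z+e_t)\big|\le\varepsilon
\]
for all $t\le D$ and all $f:\NN^D\to[-1,1]$. Then $d_{\TV}(\sL(Z),\bigotimes_t\Pois(\mu_t))\le D\varepsilon$.
\end{lemma}

\begin{proof}
Let $p=\Pois(\mu)$ and $S\subseteq\NN$. We first find $g_S:\NN\to[-1,1]$ with
\begin{equation}\label{eq:stein}
\mu g_S(j+1)-jg_S(j)=\One_S(j)-p(S)\qquad(j\in\NN).
\end{equation}
Set $g_S(0)=0$. If $\mu=0$, take $g_S(j)=(\One_S(0)-\One_S(j))/j$ for $j\ge1$. If $\mu>0$, then \eqref{eq:stein} is solved by
\[
\mu p_j\,g_S(j+1)=\sum_{a\le j}p_a\big(\One_S(a)-p(S)\big)=\sum_{a\le j<b}p_ap_b\big(\One_S(a)-\One_S(b)\big).
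\]
For $a\le j<b$, log-concavity of $p$ gives $p_ap_b=\frac\mu b\,p_ap_{b-1}\le\frac\mu{j+1}\,p_jp_{a+b-1-j}$. Summing over $b$, and then over the $j+1$ values of $a$, shows that $|g_S|\le1$.

Now let $X_t\sim\Pois(\mu_t)$ be independent of each other and of $Z$. Given $S\subseteq\NN^t$, take $\mu=\mu_t$ and $f(z)=g_{S(z)}(z_t)$, where $S(z)=\{j:(z_1,\dots,z_{t-1},j)\in S\}$. By \eqref{eq:stein} and the hypothesis,
\[
\big|\Pr((Z_1,\dots,Z_t)\in S)-\Pr((Z_1,\dots,Z_{t-1},X_t)\in S)\big|\le\varepsilon.
\]
So we can replace $Z_D,\dots,Z_1$ in turn by $X_D,\dots,X_1$, at a cost of $\varepsilon$ in total variation each time.
\end{proof}

\subsection{The Switching}

\begin{definition}[Switching]
A \emph{$t$-switching} is a sequence $s=(y_i,x_i,x_i')_{i=1}^t$ of triples of stubs such that $y_i$ and $x_i$ are different stubs at a common vertex $u_i$, and $x_i'$ has the same type as $x_i$. Indices are read modulo $t$. We call $s$
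\begin{itemize}
\item \emph{proper} if the $t$ vertices $u_i$ are distinct and the $3t$ stubs are distinct;
\item \emph{closed in $G$} if $G(x_i)=y_{i+1}$ for all $i$;
\item \emph{open in $G$} if $G(x_i')=y_{i+1}$ for all $i$.
\end{itemize}
For proper $s$, let $C_s$ be the $t$-cycle with edges $\{x_i,y_{i+1}\}$. Let $G^s$ be the image of $G$ under the permutation that exchanges $x_i$ and $x_i'$ for every $i$.
\end{definition}

Fix a proper $s$. It is open in $G$ if and only if it is closed in $G^s$, and $G^s$ has the same law as $G$ by Lemma~\ref{lem:model}(a). Summing over proper $t$-switchings, we obtain, for every function $h$ of a pairing and a cycle,
\begin{equation}\label{eq:identity}
\EE\sum_{\substack{s\text{ proper,}\\\text{closed in }G}}h(G,C_s)
=\EE\sum_{\substack{s\text{ proper,}\\\text{open in }G}}h(G^s,C_s).
\end{equation}

Let $L=D+2$. An open switching is \emph{good} if each $u_i$ is at distance greater than $L$ in $G$ from every $u_j$ with $j\ne i$, and from every cycle of length at most $L$. The other open switchings are \emph{bad}.

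\begin{lemma}\label{lem:good}
Let $t\le D$ and let $s$ be a good $t$-switching in $G$. Then $s$ is proper, and the short cycles of $G^s$ are those of $G$ together with the new cycle $C_s$. In $G^s$, the cycle $C_s$ is at distance greater than $D$ from all other short cycles.
\end{lemma}

\begin{proof}
Let $v_i$ and $w_i$ be the vertices of the stubs $G(y_i)=x_{i-1}'$ and $G(x_i)$. By goodness, the walks $v_iu_iw_i$ are $t$ vertex-disjoint paths, so $s$ is proper. Let $V_s$ be their $3t$ vertices. Passing to $G^s$ removes the edges of these paths and inserts the \emph{new} edges $u_iu_{i+1}$ and $w_iv_{i+1}$. The new edges form $C_s$ and a matching disjoint from it. Call the other edges of $G^s$ \emph{old}.

No path of at most $D$ old edges joins two distinct vertices of $V_s$. Indeed, a shortest such path has no interior vertex in $V_s$. If its ends lie on different paths $v_iu_iw_i$ and $v_ju_jw_j$, then $u_i$ and $u_j$ are within distance $L$ in $G$. If they lie on the same one, then $u_i$ lies on a cycle of $G$ of length at most $L$. Both conclusions contradict goodness.

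It follows that a short cycle of $G^s$ cannot contain both old and new edges. If all its edges are new, it is $C_s$. If all are old, it is a cycle of $G$. Conversely, each short cycle of $G$ avoids the $u_i$ and so survives. Finally, a shortest path in $G^s$ from such a cycle to $V_s$ uses only old edges, so its length is at least $L$ by goodness.
\end{proof}

\subsection{Counting Switchings}

\begin{lemma}\label{lem:count}
Let $t\le L$.
\begin{enumerate}
\item[(a)] Each $t$-cycle of $G$ equals $C_s$ for $2tm^t(1-O(t^2/n))$ proper closed $t$-switchings $s$.
\item[(b)] Exactly $m^t\tr((T_GJ)^t)$ of the $t$-switchings are open in $G$.
\item[(c)] The expected number of bad $t$-switchings is $O(tm^tn^{-1/4})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Any of the $2t$ stubs of the cycle can serve as $x_1$, and this choice determines all $x_i$ and $y_i$. Each $x_i'$ in turn then has between $m-3t$ and $m$ choices.

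(b) An open switching is determined by $(y_1,\dots,y_t)$, since $x_i'=G(y_{i+1})$ and $x_i$ is the stub of that type at the vertex of $y_i$. Such a stub exists and differs from $y_i$ precisely when
\begin{equation}\label{eq:open}
J\big(\type(y_i),\type(G(y_{i+1}))\big)=1.
\end{equation}
There are $mT_G(a_i,b_i)$ stubs $y_i$ of type $b_i$ whose partner has type $a_i$. Summing over all types, the number of open switchings is
\[
\sum_{a_1,b_1,\dots,a_t,b_t}\ \prod_{i=1}^tmT_G(a_i,b_i)\,J(b_i,a_{i+1})=m^t\tr((T_GJ)^t).
\]

(c) The matrix $T_GJ$ is nonnegative with row sums $d-1$, so $\tr((T_GJ)^\ell)\le q(d-1)^\ell$. Taking $h=1$ in \eqref{eq:identity} and using (a) and (b), we get
\begin{equation}\label{eq:first}
\ell\,\EE Z_\ell=O((d-1)^\ell)\qquad(\ell\le L).
\end{equation}
So the number $Y$ of vertices on cycles of length at most $L$ satisfies $\EE Y=O((d-1)^L)=O(n^{1/4})$.

In a bad switching, some $u_j$ is within distance $L$ of one of these $Y$ vertices, or of some $u_i$ with $i\ne j$. Choose $j$ in $t$ ways. Then choose the $t-1$ stubs $y_{j+1},\dots,y_{j-1}$ in cyclic order. Given $y_i$, condition \eqref{eq:open} leaves $(d-1)m$ choices for $y_{i+1}$, so there are at most $q((d-1)m)^{t-1}=O(m^{t-1}n^{1/4})$ ways to do this. A ball of radius $L$ has $O((d-1)^L)=O(n^{1/4})$ vertices, which leaves $O((t+Y)n^{1/4})$ choices for $y_j$. The expected total is $O(tm^{t-1}n^{3/4})=O(tm^tn^{-1/4})$.
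\end{proof}

\subsection{Concluding the Proof}

Fix $t\le D$ and a function $h$ with $|h|\le1$, and divide \eqref{eq:identity} by $2tm^t$. On the left, Lemma~\ref{lem:count}(a) lets us give each $t$-cycle weight $1$. By \eqref{eq:first}, the error is $O(t^2\,\EE Z_t/n)=O(n^{-1/4})$. On the right, Lemma~\ref{lem:count}(c) lets us discard the bad switchings, and all good switchings are proper. Hence
\begin{equation}\label{eq:main}
\EE\sum_{t\text{-cycles }C\text{ of }G}h(G,C)=\frac1{2tm^t}\,\EE\sum_{s\text{ good}}h(G^s,C_s)+O(n^{-1/4}).
\end{equation}

\paragraph{Separation.}
Let $h(G,C)$ indicate that another short cycle of $G$ lies within distance $D$ of $C$. By Lemma~\ref{lem:good}, the sum on the right of \eqref{eq:main} vanishes. Summing over $t\le D$ gives
\[
\Pr(G\text{ is not separated})=O(Dn^{-1/4}).
\]

\paragraph{Poisson approximation.}
Let $h(G,C)=f(Z(G))$ with $|f|\le1$. Let $\Gamma_t$ be the number of good $t$-switchings divided by $2tm^t$. By Lemma~\ref{lem:good}, $Z(G^s)=Z(G)+e_t$ for good $s$, so \eqref{eq:main} reads
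\[
\EE[Z_tf(Z)]=\EE[\Gamma_tf(Z+e_t)]+O(n^{-1/4}).
\]
It remains to replace $\Gamma_t$ by $\mu_t$. Changing the $t$ factors one at a time gives
\[
\big|\tr((T_GJ)^t)-\tr((TJ)^t)\big|\le qt(d-1)^t\,\|T_G-T\|.
\]
Therefore Lemma~\ref{lem:count}(b,c), Lemma~\ref{lem:means} and Lemma~\ref{lem:model}(b) yield
\[
\EE|\Gamma_t-\mu_t|=O(n^{-1/4})+O\big((d-1)^tn^{-1/2}\big)=O(n^{-1/4}).
\]
So Lemma~\ref{lem:stein} applies with $\varepsilon=O(n^{-1/4})$ and bounds the total variation distance by $O(Dn^{-1/4})$. All the estimates are uniform in $r$. This proves Theorem~\ref{thm:cycles}, and with it Theorem~\ref{thm:ptf}.\qed

\begin{thebibliography}{MWW04}

\bibitem[AGG89]{AGG}
R.~Arratia, L.~Goldstein, and L.~Gordon.
Two moments suffice for Poisson approximations: the Chen--Stein method.
\emph{Ann. Probab.} 17, 1989.

\bibitem[Bas92]{Bass}
H.~Bass.
The Ihara--Selberg zeta function of a tree lattice.
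\emph{Internat. J. Math.} 3, 1992.

\bibitem[BHJ92]{BHJ}
A.~D. Barbour, L.~Holst, and S.~Janson.
\emph{Poisson Approximation}.
Oxford University Press, 1992.

\bibitem[Bol80]{Bollobas}
B.~Bollob\'as.
A probabilistic proof of an asymptotic formula for the number of labelled regular graphs.
\emph{European J. Combin.} 1, 1980.

\bibitem[CDM05]{CDM}
S.~Chatterjee, P.~Diaconis, and E.~Meckes.
Exchangeable pairs and Poisson approximation.
\emph{Probab. Surv.} 2, 2005.

\bibitem[Che75]{Chen}
L.~H.~Y. Chen.
Poisson approximation for dependent trials.
\emph{Ann. Probab.} 3, 1975.

\bibitem[DJPP13]{DJPP}
I.~Dumitriu, T.~Johnson, S.~Pal, and E.~Paquette.
Functional limit theorems for random regular graphs.
\emph{Probab. Theory Related Fields} 156, 2013.

\bibitem[DKLP25]{DKLP}
I.~Diakonikolas, D.~M. Kane, S.~Liu, and T.~Pittas.
PTF testing lower bounds for non-Gaussian component analysis.
\emph{FOCS}, 2025.

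\bibitem[FR13]{FR}
J.-P. Fortin and S.~Rudinsky.
Asymptotic eigenvalue distribution of random lifts.
\emph{Waterloo Math. Review}, 2013.

\bibitem[GJR10]{GJR}
C.~Greenhill, S.~Janson, and A.~Ruci\'nski.
On the number of perfect matchings in random lifts.
\emph{Combin. Probab. Comput.} 19, 2010.

\bibitem[Jan95]{Janson}
S.~Janson.
Random regular graphs: asymptotic distributions and contiguity.
\emph{Combin. Probab. Comput.} 4, 1995.

\bibitem[Joh15]{Johnson}
T.~Johnson.
Exchangeable pairs, switchings, and random regular graphs.
\emph{Electron. J. Combin.} 22(1), P1.33, 2015.

\bibitem[KY24]{KY}
D.~Kunisky and X.~Yu.
Computational hardness of detecting graph lifts and certifying lift-monotone properties of random regular graphs.
arXiv:2404.17012, 2024.

\bibitem[Mau79]{Maurey}
B.~Maurey.
Construction de suites sym\'etriques.
\emph{C. R. Acad. Sci. Paris} 288, 1979.

\bibitem[MWW04]{MWW}
B.~D. McKay, N.~C. Wormald, and B.~Wysocka.
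Short cycles in random regular graphs.
\emph{Electron. J. Combin.} 11(1), R66, 2004.

\bibitem[Wei25]{Wein}
A.~S. Wein.
Computational complexity of statistics: new insights from low-degree polynomials.
arXiv:2506.10748, 2025.

\bibitem[Wor81]{Wormald}
N.~C. Wormald.
The asymptotic distribution of short cycles in random regular graphs.
\emph{J. Combin. Theory Ser. B} 31, 1981.

\bibitem[Yu26]{Yu}
X.~Yu.
Analysis of polynomial threshold functions on random regular graphs: computational complexity of detecting noisy random lifts.
arXiv:2608.28539, 2026.

\end{thebibliography}

\end{document}
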